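\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Constructing algebraic Lie algebras in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the algebraic hull of a matrix Lie algebra in deterministic polynomial time, over number fields and over finitely generated fields of characteristic zero and fixed transcendence degree. We do the same for the Lie algebra of the Zariski closure of a finitely generated matrix group. It follows that the equations of the closure can be found in singly exponential time.
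\end{abstract}

\section{Introduction}

In characteristic $0$ a connected algebraic group can be stored as its Lie algebra, which is often a far smaller object than its ideal of equations. To use this one must be able to pass from generators to the Lie algebra. Let $F$ be a field of characteristic $0$, and let
$$X_1,\ldots,X_l\in\gl(n,F),\qquad g_1,\ldots,g_k\in\GL(n,F).$$
Throughout, $H$ is the smallest algebraic subgroup of $\GL(n,\Fb)$ that contains the $g_i$ and whose Lie algebra contains the $X_j$. If $k=0$, then $\Lie(H)$ is the algebraic hull of the Lie algebra generated by the $X_j$. If $l=0$, then $H$ is the Zariski closure of $\Gamma=\langle g_1,\ldots,g_k\rangle$.

Fieker and de Graaf \cite{FG} gave two algorithms for the hull over number fields. One constructs a splitting field, whose degree may be $n!$. The other, over $\Q$, uses a $p$-adic precision that grows linearly with this degree. More recently Combot \cite{Combot} gave a polynomial time algorithm for relations among the roots of a polynomial (see also \cite{Berthe}); this is the closest result to our Section \ref{sec:perm}. The Zariski closure was first computed by Derksen, Jeandel and Koiran \cite{DJK}. An algorithm of de Graaf \cite{dG} returns its Lie algebra and an element of each component. The best general time bound known to us is the tenfold exponential one of Nosan, Pouly, Schmitz, Shirmohammadi and Worrell \cite{NPSSW}, for $F=\Q$; see \cite{AKSVW} for the resulting complexity gap. Efficient tests exist for special questions, such as density in a given semisimple group \cite{Rivin} and universality of quantum gates \cite{Ivanyos}.

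Here we let $F$ be any finitely generated field of fixed transcendence degree, given as part of the input. We compute the algebraic hull in deterministic polynomial time (Theorem \ref{thm:hull}). Then we show that {\em $\Lie(H)$ can be computed in deterministic polynomial time for all $k$ and $l$} (Theorem \ref{thm:main}), and that membership in the identity component $H^\circ$ can be decided in polynomial time (Theorem \ref{thm:member}). Finally, we list the components of $H$ in time polynomial in their number and the input size, and find generators of the ideal of $H$ in singly exponential time (Theorem \ref{thm:closure}). Their degrees can be exponentially large. No unproved hypothesis is used.

Section \ref{sec:prelim} fixes the model of computation and lists the results that we quote. In Section \ref{sec:perm} we find relations among eigenvalues from the Galois orbits on pairs, and in Section \ref{sec:hull} this gives the hull. Sections \ref{sec:red} and \ref{sec:unip} treat the reductive quotient and the unipotent radical of a Zariski closure. Section \ref{sec:comp} deals with components and equations. Section \ref{sec:exa} has two examples and the question that remains open.

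\section{Preliminaries}\label{sec:prelim}

Fix $m\geq0$ and put $F_0=\Q(t_1,\ldots,t_m)$. The field $F$ is a finite extension of $F_0$, given by an irreducible polynomial. So $m=0$ is the case of number fields. Elements of $F_0$ are quotients of densely written integer polynomials. All algorithms are deterministic, time is counted in bit operations, and exponents may depend on $m$.

We use the basic theory of algebraic groups in characteristic $0$ as in \cite{Borel,Chev}. In particular, taking Lie algebras commutes with intersections and with homomorphic images, and a Lie algebra generated by algebraic ones is algebraic (\cite{Chev}, Chapter II, Theorem 14). Reductive groups need not be connected; their representations are completely reducible. Every algebraic group is the semidirect product of its unipotent radical and a reductive subgroup \cite{Mostow}. The group $H$ is Galois stable, so it is defined over $F$.

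\begin{lem}\label{lem:res}
Let $\iota:\gl(n,F)\to\gl(n[F:F_0],F_0)$ be restriction of scalars, and let $H'$ be the group defined by the $\iota(g_i)$ and $\iota(X_j)$. Then $H=p(H')$, where $p$ is a direct summand of the natural representation of $H'$ over $\Fb$. Moreover, $\Lie(H)$ is the $F$-span of $\iota^{-1}(\Lie(H'))$.
\end{lem}

\begin{proof}
The group $H'$ consists of units of the algebra $\iota(\gl(n,F))\otimes_{F_0}\Fb$. The homomorphism $p:\iota(a)\otimes\lambda\mapsto\lambda a$ is the action on the summand of $F^n\otimes_{F_0}\Fb$ that belongs to the inclusion $F\subset\Fb$. By minimality $H\subset p(H')$ and $H'\subset p^{-1}(H)$. So $H=p(H')$ and $\Lie(H)=p(\Lie(H'))$.
\end{proof}

Hence {\em we assume $F=F_0$ outside the statements of the theorems}, and we put $V=F^n$. The following tasks take polynomial time.
\begin{enumerate}
\item Linear algebra over $F$, including linear systems whose unknowns are required to be rational (compare coefficients). Finding a basis of the integer solutions of a rational linear system \cite{KB}.
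\item Factoring in $F[z]$ \cite{LLL,Kaltofen}, and approximating the complex roots of a polynomial in $\Q[z]$ to polynomially many bits \cite{Schonhage}.
\item Given units $u_1,\ldots,u_s$ of a finite-dimensional commutative $\Q$-algebra, finding generators of $\{e\in\Z^s\mid\prod u_i^{e_i}=1\}$. This is due to Ge \cite{Ge} for fields; see \cite{LS} for the general case.
\item Deciding whether given rational matrices generate a finite group \cite{BBR}.
\end{enumerate}

The smallest subspace that contains given vectors and is stable under given operators is found by {\em spinning}: apply the operators repeatedly, and keep a vector only if it is independent of those already kept. Each vector kept is the image of an input vector under a word of length less than the dimension, so sizes stay polynomial. This also yields the associative or Lie algebra generated by given matrices.

Let $X$ have characteristic polynomial $\chi$ with square free part $f$. The semisimple part of $X$ is $h(X)$, where $h$ is the solution of the linear system $h\equiv z \bmod f$, $h'\equiv0\bmod\chi/f$, $\deg h<n$ (cf.\ \cite{LS}). So Jordan decompositions take polynomial time.

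An {\em \'etale algebra} is a finite product of finite field extensions of $F$. If it has basis $b_1,\ldots,b_r$, then $\sum\lambda^{i-1}b_i$ generates it for some integer $0\leq\lambda\leq r^3$. So we can write it as $F[z]/(f)$ with $f$ monic, and find its primitive idempotents by factoring $f$.

\begin{lem}\label{lem:finite}
Finiteness of a finitely generated group $\Delta\subset\GL(N,F)$ is decidable in polynomial time. If $\Delta$ is finite, then $|\Delta|\leq3^{N^4}$.
\end{lem}

\begin{proof}
Let $R$ be the $\Q$-span of $\Delta$, and suppose that $\Delta$ is finite. Then $R$ is semisimple, and its traces are rational because $\Q$ is algebraically closed in $F$. The kernel of the form $\Tr(ab)$ on $R$ is a nil ideal, hence zero. So a $\Q$-basis of $R$ has a nonsingular Gram matrix and is independent over $F$. Thus $\dim_\Q R\leq N^2$.

For arbitrary $\Delta$ we spin over $\Q$, and answer ``infinite'' if the dimension exceeds $N^2$. Otherwise we apply task 4 to the faithful action of $\Delta$ on $R$. The bound follows from Minkowski's theorem that a finite subgroup of $\GL(r,\Q)$ embeds in $\GL(r,\Z/3\Z)$.
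\end{proof}

\section{The permutation module and its endomorphisms}\label{sec:perm}

Let $E$ be an \'etale algebra, $\Omega$ the set of $F$-algebra homomorphisms $E\to\Fb$, and $G=\Gal(\Fb/F)$. Writing $y(x)$ for $x(y)$, we identify $E$ with the $G$-equivariant functions $\Omega\to\Fb$, and $E\otimes\Fb$ with $\Fb^\Omega$. Let $T_E=(\Fb^*)^\Omega$ be the torus of units. Its Lie algebra is $E$.

Relations among roots form a submodule of $\Q^\Omega$ (cf.\ \cite{Girstmair}). In \cite{FG} the algebra $\A=\End_G(\Q^\Omega)$ is used when the Galois action is known and the module is multiplicity free. We need neither assumption. We claim no novelty for the computability of relations over number fields, for which see \cite{Combot}; we have not compared the methods.

The primitive idempotents $\varepsilon_1,\ldots,\varepsilon_q$ of $E\otimes E$ are the indicator functions of the $G$-orbits on $\Omega\times\Omega$. The $0$--$1$ matrices $A_j=(\varepsilon_j(x,x'))_{x,x'\in\Omega}$ form a basis of $\A$. We store elements of $\A$ by their coordinates on this basis. They act on $E$ by
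\begin{equation}\label{eq:trace}
A_jy=\Tr_{(E\otimes E)/(E\otimes1)}\bigl(\varepsilon_j(1\otimes y)\bigr),
\end{equation}
so this action can be computed in polynomial time.

Let $M$ be a $\Q G$-module and $Y$ a set of equivariant functions $\Omega\to M$. Put
\begin{align*}
\Lambda(Y)&=\{e\in\Q^\Omega\mid\textstyle\sum_xe_xy(x)=0\text{ for all }y\in Y\},\\
I(Y)&=\{a\in\A\mid ay=0\text{ for all }y\in Y\},\\
\mf t(Y)&=\{z\in E\mid\textstyle\sum_xe_xz(x)=0\text{ for all }e\in\Lambda(Y)\}.
\end{align*}

\begin{lem}\label{lem:rows}
The rows of the matrices in $I(Y)$ span $\Lambda(Y)$. Hence $\mf t(Y)$ is the common kernel of $I(Y)$ on $E$.
\end{lem}

\begin{proof}
These rows lie in $\Lambda(Y)$ by definition. Conversely, $\Lambda(Y)$ is $G$-stable, and $G$ preserves the standard inner product on $\Q^\Omega$. So the orthogonal projection onto $\Lambda(Y)$ belongs to $\A$. It is a symmetric matrix, so its rows span $\Lambda(Y)$. In particular it lies in $I(Y)$.
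\end{proof}

We use two modules $M$. In the {\em additive case} $M=\Fb$ and $Y\subset E$. In the {\em multiplicative case} $M=\Fb^*\otimes\Q$ and $Y\subset E^*\otimes\Q$; we write this space additively, and give its elements as formal rational combinations of units.

A closed subgroup of $T_E$ is the common kernel of the characters that are trivial on it, and its Lie algebra is the common kernel of their differentials. So in the additive case $\mf t(Y)$ is the algebraic hull of $Y$ (Chevalley; cf.\ \cite{FG}, Theorem 1). Now let $D\subset E^*$ be a finitely generated group, and let $Y$ span $D\otimes\Q$. An integer vector lies in $\Lambda(Y)$ exactly when a nonzero multiple of the corresponding character is trivial on $D$. Therefore $\mf t(Y)=\Lie(\overline D)$.

\begin{prop}\label{prop:rel}
In both cases $I(Y)$ and $\mf t(Y)$ can be computed in polynomial time for finite $Y$.
\end{prop}

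\begin{proof}
By Lemma \ref{lem:rows} it suffices to find $I(Y)$. In the additive case this is a linear system with rational unknowns, by \eqref{eq:trace}.

In the multiplicative case $A_j$ sends a unit $u$ to the norm of $\varepsilon_j(1\otimes u)+1-\varepsilon_j$ from $E\otimes E$ to $E\otimes1$, which is a determinant. So the $A_jy$ are explicit rational combinations of polynomially many units $u_1,\ldots,u_s$. It remains to find all $e\in\Z^s$ for which $u=\prod u_i^{e_i}$ equals $1$, since these span the relations among the $u_i$ in $E^*\otimes\Q$.

For $m=0$ this is task 3. In general write $E=F[z]/(f)$. Choose $\tau\in\Z^m$ at which the coefficients of $f$ and of all $u_i^{\pm1}$ are defined. We only have to avoid the zeros of a polynomial of polynomial degree, so a small $\tau$ is found by search. Denote specialization at $\tau$ by a subscript. The derivations $\partial_\nu=\partial/\partial t_\nu$ extend to $E$ by $\partial_\nu z=-(\partial_\nu f)(z)/f'(z)$. We claim that $u=1$ if and only if
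$$\sum_ie_i\,\frac{\partial_\nu u_i}{u_i}=0\quad(1\leq\nu\leq m)\qquad\text{and}\qquad\prod_iu_{i,\tau}^{e_i}=1 .$$
Necessity is clear. The first condition says that all $\partial_\nu u$ vanish, so all $u(x)$ are algebraic over $\Q$. Then the characteristic polynomial of $u$ has rational coefficients and equals that of $u_\tau=1$. As $E$ is reduced, $u=1$. The two conditions are solved by tasks 1 and 3.
\end{proof}

\section{An algorithm for the algebraic hull}\label{sec:hull}

\begin{alg}\label{alg:hull}
The input is $X_1,\ldots,X_l$. The output is a basis of the algebraic hull of the Lie algebra that they generate.
\begin{enumerate}
\item Compute the Jordan decompositions $X_j=S_j+N_j$.
\item For each $j$ put $E=F[S_j]$, and compute $\mf t_j=\mf t(\{S_j\})$ by the additive case of Proposition \ref{prop:rel}.
\item Return the Lie algebra generated by the $\mf t_j$ and the $N_j$.
\end{enumerate}
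\end{alg}

\begin{proof}
The hull of $FX_j$ is $\mf t_j\oplus FN_j$, by \cite{Chev}, Chapter II, Theorem 10 (see also \cite{Borel}, \S7). So the output is contained in the hull. It contains the $X_j$, and it is algebraic because it is generated by algebraic Lie algebras.
\end{proof}

Each step takes polynomial time. With Lemma \ref{lem:res} we obtain the following.

\begin{thm}\label{thm:hull}
The algebraic hull of a Lie subalgebra of $\gl(n,F)$ can be computed in polynomial time. In particular, one can decide in polynomial time whether the subalgebra is algebraic.
\end{thm}

\begin{exa}
Let $X$ have $n\geq2$ distinct eigenvalues, permuted $2$-transitively by $G$. Then $\A$ is spanned by the identity and by $y\mapsto\Tr(y)$. So $I(\{X\})\neq0$ exactly when $\Tr(X)=0$. The hull is then the trace zero part of $F[X]$, and otherwise it is $F[X]$. This agrees with the description in \cite{FG}, Section 4.
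\end{exa}

\section{Reductive closures}\label{sec:red}

In this section we assume that the closure $L$ of $\Gamma$ is reductive. Write $\Lie(L)=\mf s\oplus\mf t$, with $\mf s$ semisimple and $\mf t$ the centre. Put $C=\End(V)^{L^\circ}$, the centralizer of $\Lie(L)$. This is a semisimple algebra, so its centre $E$ is \'etale. Note that $\mf t\subset E$. Below, a representation of $L$ is given by the matrices of the $g_i$.

\begin{lem}\label{lem:fixed}
Let $W$ be a representation of $L$ over $F$. In polynomial time we can compute
\begin{enumerate}
\item the subspace $W^{L^\circ}$;
\item a set $B$ of words in the $g_i$ whose images form a basis of the span of $\Gamma$ in $\End(W\oplus F)$, and an element $\mu=\sum_{\gamma\in B}\mu_\gamma\gamma$ with $\sum\mu_\gamma=1$ and $\mu W\subset W^L$.
\end{enumerate}
If $\Gamma$ permutes a basis of $W\otimes\Fb$, then the $\mu_\gamma$ are rational.
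\end{lem}

\begin{proof}
Find $B$ by spinning. Its span $R$ is a semisimple algebra. The primitive idempotents of the centre of $R$ give the isotypic components of $W$. A simple submodule is fixed by $L^\circ$ if and only if $\Gamma$ acts on it through a finite group. So $W^{L^\circ}$ is the sum of the isotypic components on which the action is finite, and Lemma \ref{lem:finite} identifies these.

For 2.\ solve the linear equations $g_i\mu=\mu$ in $R$ and $\sum\mu_\gamma=1$. The central idempotent $\pi$ of the trivial module is a solution. It is the only one, since a solution satisfies $\mu=\pi\mu=\pi$. For a permutation module the equations can be written over $\Q$.
\end{proof}

The next lemma recovers $\mf s$ from invariants of degree two. For compact Lie algebras a closely related criterion is due to Zeier and Zimbor\'as \cite{ZZ}.

\begin{lem}\label{lem:casimir}
Let $W=\End(V)\otimes\End(V)$, and let $\mf k$ be the annihilator of $W^{L^\circ}$ in $\gl(V)$. Then $\mf s=[\mf k,\mf k]$.
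\end{lem}

\begin{proof}
Clearly $\mf s\subset\mf k$. Let $b_i$ and $b_i^*$ be dual bases of $\mf s$ for the Killing form. Then $\sum b_i\otimes b_i^*\in W^{L^\circ}$, so each $X\in\mf k$ satisfies
$$\sum_i[X,b_i]\otimes b_i^*+\sum_ib_i\otimes[X,b_i^*]=0.$$
Reducing the first factor modulo $\mf s$ shows that $[X,b_i]\in\mf s$. All derivations of $\mf s$ are inner, so $X=X'+X''$, where $X'\in\mf s$ and $X''\in\mf k$ centralizes $\mf s$. Since $C\otimes1\subset W^{L^\circ}$, the element $X''$ centralizes $C$, and hence $\mf t$. So $X''$ lies in $C$, and therefore in $E$. Thus $\mf s\subset\mf k\subset\mf s+E$, and $E$ is central in $\mf s+E$.
\end{proof}

We turn to $\mf t$. Let $\Omega$ be as in Section \ref{sec:perm}. Then $V\otimes\Fb=\bigoplus_{x\in\Omega}V_x$, where $E$ acts on $V_x\neq0$ through $x$. The group $\Gamma$ acts on $E$ by conjugation, and permutes $\Omega$ so that $gV_x=V_{gx}$. The kernel $\Gamma_0$ of this action has finite index, so it is finitely generated. We cannot afford to list its cosets, and use a cocycle instead.

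For each primitive idempotent $\varepsilon\in E$ choose a basis of $\varepsilon V$ over the field $\varepsilon E$. This gives a basis of each $V_x$. Let $d(g)(x)$ be the determinant of $g:V_{g^{-1}x}\to V_x$ in these bases. Then $d(g)\in E^*$, and its components are the determinants of the semilinear maps that $g$ induces between the spaces $\varepsilon V$. So $d(g)$ can be computed in polynomial time. In $U=E^*\otimes\Q$ we have
$$d(gh)=d(g)+g\,d(h).$$
Let $\rho\in E^*$ be the function $x\mapsto\dim V_x$.

\begin{lem}\label{lem:torus}
Take $B$ and $\mu$ as in Lemma \ref{lem:fixed} for the module $E$. In $U$ put
$$y_0=\sum_{\gamma\in B}\mu_\gamma d(\gamma),\qquad\tilde d(g)=d(g)+gy_0-y_0,\qquad Y=\{\gamma\,\tilde d(g_i)\mid\gamma\in B,\ 1\leq i\leq k\}.$$
Then $\mf t=\rho^{-1}\mf t(Y)$.
\end{lem}

\begin{proof}
The closure of $\Gamma_0$ contains $L^\circ$. On this closure $d$ is a homomorphism of algebraic groups to $T_E$. Its differential $Z\mapsto(\Tr Z|_{V_x})_x$ is zero on $\mf s$, and is multiplication by $\rho$ on $\mf t$. So $\rho\,\mf t$ is the Lie algebra of the closure of $d(\Gamma_0)$. By Section \ref{sec:perm} it suffices to prove that $Y$ spans $U_0=d(\Gamma_0)\otimes\Q$.

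The group $\Gamma$ acts on $E\otimes\Fb$ and on $U$ through the same permutation matrices. So $\mu$ is rational and maps $U$ into $U^\Gamma$, and the span of $Y$ is the $\Q\Gamma$-module generated by the $\tilde d(g_i)$.

For $h\in\Gamma_0$ we have $d(ghg^{-1})=g\,d(h)$, so $U_0$ is $\Gamma$-stable. Modulo $U_0$ the map $d$ is a cocycle of the finite group $\Gamma/\Gamma_0$ with values in a $\Q$-vector space. Hence there is a $w\in U$ with $d(g)\equiv w-gw$ for all $g$. Then $y_0\equiv w-\mu w$, and so $y_0-gy_0\equiv d(g)$. This shows that $\tilde d(g)\in U_0$, whence $Y\subset U_0$. Conversely, $\tilde d$ is a cocycle, so all its values lie in the span of $Y$. On $\Gamma_0$ it agrees with $d$.
\end{proof}

\begin{alg}\label{alg:red}
The input is a set of generators of a group with reductive closure $L$. The output is a basis of $\Lie(L)$.
\begin{enumerate}
\item Compute $(\End(V)\otimes\End(V))^{L^\circ}$, its annihilator $\mf k$, and $\mf s=[\mf k,\mf k]$.
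\item Compute $C=\End(V)^{L^\circ}$, its centre $E$, and the set $Y$ of Lemma \ref{lem:torus}.
\item Compute $\mf t(Y)$ by the multiplicative case of Proposition \ref{prop:rel}.
\item Return $\mf s\oplus\rho^{-1}\mf t(Y)$.
\end{enumerate}
\end{alg}

\begin{proof}
Correctness follows from Lemmas \ref{lem:casimir} and \ref{lem:torus}. The time is polynomial by Lemma \ref{lem:fixed} and Proposition \ref{prop:rel}. Here the elements of $Y$ are kept as formal combinations of units, so no large powers are formed.
\end{proof}

\section{The unipotent radical}\label{sec:unip}

Now $\Gamma$ is arbitrary. Let $R$ be its $F$-span. The radical of $R$ is $J=\{a\in R\mid\Tr(aR)=0\}$. The space $J^iV$ is spanned by products of $i$ basis elements of $J$ applied to basis vectors of $V$. Selecting independent products level by level, we find a basis of $V$ adapted to the flag $V\supset JV\supset J^2V\supset\cdots$ in polynomial time. In this basis $\Gamma$ is block upper triangular.

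Let $s(g)$ be the block diagonal part of $g$, and put $v(g)=g\,s(g)^{-1}$. The group $s(\Gamma)$ is completely reducible, so its closure $L=s(\Gb)$ is reductive. Let $\mf n$ be the associative algebra of strictly block upper triangular matrices. Its power $\mf n^j$ is supported on the block superdiagonals $j,j+1,\ldots$, and $\mf n^n=0$. The unipotent radical of $\Gb$ is $\Gb\cap(1+\mf n)$; we denote its Lie algebra by $\mf u$. In the next lemma we work over $\Fb$.

Our aim is to conjugate $\Gamma$ so that $L\subset\Gb$. Say that $\Gamma$ has {\em depth $j$} if $wLw^{-1}\subset\Gb$ for some $w\in1+\mf n^j$. Every $\Gamma$ has depth $1$. Indeed, a reductive complement to the unipotent radical preserves a splitting of the flag, and some $w\in1+\mf n$ maps the coordinate splitting to it. Conjugation by $1+\mf n$ does not change $s(g)$, so the complement is $wLw^{-1}$.

Fix $B$ and $\mu$ as in Lemma \ref{lem:fixed}, for the action of $s(\Gamma)$ on $\mf n$ by conjugation. We view the words in $B$ as elements of $\Gamma$.

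\begin{lem}\label{lem:depth}
Suppose that $\Gamma$ has depth $j$, and put $u=\exp\bigl(\sum_{\gamma\in B}\mu_\gamma\log v(\gamma)\bigr)$. Then $u^{-1}\Gamma u$ has depth $j+1$.
\end{lem}

\begin{proof}
Let $w=1+y$, with $y\in\mf n^j$, satisfy $wLw^{-1}\subset\Gb$. We compute modulo $\mf n^{j+1}$, where products of $\mf n^j$ with $\mf n$ vanish. Each $\gamma\in B$ equals $\exp(z_\gamma)\,ws(\gamma)w^{-1}$ for some $z_\gamma\in\mf u$. Hence
$$\log v(\gamma)\equiv z_\gamma+y-s(\gamma)ys(\gamma)^{-1}.$$
Put $z=\sum\mu_\gamma z_\gamma\in\mf u$ and $y'=\sum\mu_\gamma s(\gamma)ys(\gamma)^{-1}\in\mf n^j$. By the choice of $\mu$, the element $y'$ commutes with $L$, and $\log u\equiv z+y-y'$. So
$$w'=u^{-1}\exp(z)\,w\,(1+y')^{-1}\in1+\mf n^{j+1}.$$
Finally, $w'Lw'^{-1}=u^{-1}\exp(z)\,wLw^{-1}\exp(-z)\,u\subset u^{-1}\Gb u$.
\end{proof}

\begin{alg}\label{alg:group}
The input is $g_1,\ldots,g_k$. The output is a basis of $\Lie(\Gb)$.
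\begin{enumerate}
\item Change the basis as above, and compute $B$ and $\mu$.
\item Repeat $n-1$ times: compute $u$ as in Lemma \ref{lem:depth}, and replace each $g_i$ by $u^{-1}g_iu$.
\item Compute the smallest $s(\Gamma)$-stable Lie algebra $\mf u'$ that contains all $\log v(g_i)$.
\item Compute $\Lie(L)$ by Algorithm \ref{alg:red}. Return $\mf u'\oplus\Lie(L)$, written in the original basis.
\end{enumerate}
\end{alg}

\begin{proof}
Step 2 does not change the $s(\gamma)$, so $B$ and $\mu$ remain valid. After it $\Gamma$ has depth $n$, that is, $L\subset\Gb$. Hence $v(g_i)\in\Gb$ and $\mf u'\subset\mf u$. On the other hand, $\exp(\mf u')L$ is a closed group containing the $g_i$. So it equals $\Gb$, which proves correctness.

Only the growth of the entries in Step 2 needs an argument. A round consists of computing $u$ and replacing $v(\gamma)$ by $u^{-1}v(\gamma)\,s(\gamma)us(\gamma)^{-1}$, for $\gamma\in B\cup\{g_1,\ldots,g_k\}$. We also keep the product of the matrices $u$.

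For $P=\sum P_at^a\in\Z[t_1,\ldots,t_m]$ put $|P|=\sum|P_a|2^{a_1+\cdots+a_m}$. For a matrix take the sum over its entries. This norm is submultiplicative, and the size of $P$ is polynomial in $\log|P|$. Let $Z$ be in $\mf n$ or $1+\mf n$, and let $Z_j$ be its $j$-th block superdiagonal. Say that $Z$ has {\em type} $(\delta,b)$ if, for all $j\geq1$, the matrix $\delta^jZ_j$ has entries in $\Z[t_1,\ldots,t_m]$ and norm at most $b^j$. Initially all $v(\gamma)$ have a common type with $\log|\delta|$ and $\log b$ polynomially bounded.

Let $\delta_0$ be a common denominator of the $\mu_\gamma$ and of the entries of the $s(\gamma)^{\pm1}$. Let $b_0$ bound $|\delta_0|$, $\sum|\delta_0\mu_\gamma|$ and all $|\delta_0s(\gamma)^{\pm1}|$. In a product of two unipotent matrices, an inverse, a logarithm or an exponential, the $j$-th superdiagonal is a sum of at most $2^j$ products of superdiagonals whose indices add up to $j$. The coefficients have absolute value at most $1$ and denominators dividing $n!$. So these operations take type $(\delta,b)$ to type $(n!\,\delta,2\,n!\,b)$. Conjugation by $s(\gamma)$, and forming a linear combination with coefficients $\mu_\gamma$, take it to $(\delta_0^2\delta,b_0^2b)$.

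Thus each operation, and also doing nothing, takes type $(\delta,b)$ to $(n!\,\delta_0^2\delta,\,2\,n!\,b_0^2b)$. Every matrix in Step 2 arises through $O(n)$ layers of such operations. Hence $\log|\delta|$ and $\log b$ stay polynomially bounded.
\end{proof}

\begin{thm}\label{thm:main}
Given $X_1,\ldots,X_l\in\gl(n,F)$ and $g_1,\ldots,g_k\in\GL(n,F)$, a basis of $\Lie(H)$ can be computed in polynomial time.
\end{thm}

\begin{proof}
By Lemma \ref{lem:res} assume $F=F_0$. Compute the hull of the $X_j$ by Algorithm \ref{alg:hull}, spin it under conjugation by the $g_i$, and let $\mf a$ be the Lie algebra generated by the result. It is generated by algebraic Lie algebras, so $\mf a=\Lie(N)$ for a connected group $N\subset H$. As $\Gb$ normalizes $N$, the product $N\Gb$ is a closed group, and it equals $H$. So $\Lie(H)=\mf a+\Lie(\Gb)$, and Algorithm \ref{alg:group} gives the second summand.
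\end{proof}

\section{Components and equations}\label{sec:comp}

We first need maximal tori. The following lemma adapts the method of \cite{GIR} for Cartan subalgebras.

\begin{lem}\label{lem:max}
Let $\mf z\subset\gl(n,F)$ be the Lie algebra of a connected group $K$. In polynomial time we can find a semisimple $S\in\mf z$ such that $\mf z\cap F[S]$ is the Lie algebra of a maximal torus of $K$.
\end{lem}

\begin{proof}
Let $\nu(Z)$ be the number of distinct eigenvalues of $Z$. It is the rank of the matrix $(\Tr Z^{i+j})_{0\leq i,j<n}$, whose minors have degree at most $2n^2$ in $Z$. So the coordinates of $Z\in\mf z$ on the given basis can be replaced, one at a time, by integers in $[0,2n^2]$ without decreasing $\nu(Z)$.

Start with $Z=0$. Let $S\in\mf z$ be the semisimple part of $Z$, and $\mf c$ its centralizer in $\mf z$. Consider the elements of a basis of $\mf c$ and their pairwise sums. Suppose that one of them, $Z'$, has its semisimple part outside $F[S]$. Then $Z'$ has two eigenvalues on some eigenspace of $S$, so $\nu(S+\lambda Z')>\nu(Z)$ for some $\lambda\in\{1,\ldots,n^2\}$. Replace $Z$ by this element, reduce its coordinates, and repeat. There are at most $n$ rounds, each starting from small integer coordinates.

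At the end consider an eigenspace of $S$, and map each element of $\mf c$ to the traceless part of its restriction. This is a representation of $\mf c$ in which the basis elements and their pairwise sums are nilpotent. So its trace form vanishes, and its image is solvable by Cartan's criterion. By Lie's theorem the image consists of nilpotent matrices. Hence all semisimple elements of $\mf c\otimes\Fb$ lie in $\Fb[S]$. In particular, $\Fb[S]$ contains the Lie algebra of any maximal torus of $K$ to which $S$ is tangent. Since $\mf z\cap F[S]$ is itself the Lie algebra of a torus, the lemma follows.
\end{proof}

\begin{thm}\label{thm:member}
Given the Lie algebra $\mf h$ of a connected algebraic group $K$ defined over $F$, and $g\in\GL(n,F)$, we can decide in polynomial time whether $g\in K$.
\end{thm}

\begin{proof}
Replacing $K$ by its Weil restriction, whose Lie algebra is $\iota(\mf h)$, we may assume $F=F_0$. We reduce to a torus (cf.\ \cite{dG}). Let $g=g_sg_u$ be the Jordan decomposition. Then $g\in K$ if and only if $\log g_u\in\mf h$ and $g_s\in K$.

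Let $K_1$ be the connected centralizer of $g_s$ in $K$. Its Lie algebra is the centralizer of $g_s$ in $\mf h$. Lemma \ref{lem:max} gives a maximal torus $T$ of $K_1$, with $\Lie(T)\subset E=F[S]$. If $g_s\in K$, then $g_s$ lies in a maximal torus of $K$. That torus lies in $K_1$ and is conjugate to $T$ under $K_1$, so $g_s\in T$.

It remains to test whether $g_s\in T$. Let $Y$ be a basis of $\Lie(T)$. The conditions are that $g_s\in E$, and that
$$\zeta_e=\prod_{x\in\Omega}g_s(x)^{e_x}$$
equals $1$ for all $e\in\Lambda(Y)\cap\Z^\Omega$. By Lemma \ref{lem:rows}, all $\zeta_e$ are roots of unity if and only if the additive $I(Y)$ is contained in the multiplicative $I(\{g_s\})$. We check this by Proposition \ref{prop:rel}. If it holds, then the $\zeta_e$ are roots of unity in the splitting field of $E$, which has degree at most $n!$ over $F$. So their orders are at most $2(n!)^2$.

Write $E=F[z]/(f)$. Choose a small $\tau\in\Z^m$ at which the coefficients of $f$, of $g_s^{\pm1}$ and of the idempotents $\varepsilon_j$ are defined, and for which $f_\tau$ is square free. Evaluation at $\tau$ extends to a homomorphism $\varphi$ to $\C$ from the integral closure in $\Fb$ of the local ring at $\tau$. This identifies $\Omega$ with the complex roots of $f_\tau$, and it preserves the orders of roots of unity. Evaluating the $\varepsilon_{j,\tau}$ numerically at pairs of roots, and rounding, gives the matrices $A_j$ explicitly. From Lemma \ref{lem:rows} and task 1 we then get a basis of $\Lambda(Y)\cap\Z^\Omega$ of polynomial size. For $e$ in this basis, the argument
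$$\sum_xe_x\arg\varphi(g_s(x))$$
of $\varphi(\zeta_e)$ is either in $2\pi\Z$, or at distance at least $\pi/(n!)^2$ from it. Polynomially many bits decide which.
\end{proof}

In particular, we can decide in polynomial time whether $H$ is connected, and whether $\Gamma$ is Zariski dense in a connected group given by its Lie algebra.

For the last theorem we embed $\GL(n)$ in affine $(n^2+1)$-space by $g\mapsto(g,\det g^{-1})$. We use the following fact \cite{BJS}: over an algebraically closed field, the ideal of a smooth equidimensional affine variety is generated by polynomials whose degrees are at most the degree of the variety.

\begin{thm}\label{thm:closure}
Let $\sigma$ be the size of the input, and let $c$ be the number of components of $H$.
\begin{enumerate}
\item An element of each component of $H$ can be computed in time $(c\,\sigma)^{O(1)}$.
\item We have $\log c\leq(n[F:F_0]+1)^{O(1)}$.
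\item The ideal of $H$ is generated in degree at most $2^{\sigma^{O(1)}}$, and generators can be computed in time $2^{\sigma^{O(1)}}$.
\end{enumerate}
\end{thm}

\begin{proof}
1. The proof of Theorem \ref{thm:main} shows that $H=H^\circ\Gamma$. Enumerate $H/H^\circ$ breadth first, using Theorems \ref{thm:main} and \ref{thm:member} to compare cosets. This takes $O(kc^2)$ tests, on words of length at most $2c$.

2. By Lemma \ref{lem:res} assume $F=F_0$. Then $c$ is at most the number of components of $\Gb$, which equals that of $L=s(\Gb)$. We use the notation of Section \ref{sec:red}. Let $L_1$ consist of the elements of $L$ that centralize $C$ and act on $\mf s$ by inner automorphisms. By Lemma \ref{lem:finite} the image of $L$ in $\GL(C)$ has order at most $3^{n^8}$. The Dynkin diagram of $\mf s$ has at most $n$ vertices. So $[L:L_1]\leq3^{n^8}n!$.

An element of $L_1$ can be multiplied by an element of $L^\circ$ so that it centralizes both $\mf s$ and $C$. It then lies in $T_E$, as in the proof of Lemma \ref{lem:casimir}. Hence $L_1/L^\circ$ embeds in the $F$-torus $T_EL^\circ/L^\circ$. Every component of $L_1$ meets $s(\Gamma)$, so the image consists of $F$-rational points. This torus is a quotient of $T_E$. So it has dimension at most $n$, and it splits over a field of degree at most $n!$ over $F$. Such a field has at most $2(n!)^2$ roots of unity. Therefore
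$$c\leq3^{n^8}\,n!\,\bigl(2(n!)^2\bigr)^n.$$

3. We claim that $\Lie(H)\otimes\Fb$ has a basis $Z_1,\ldots,Z_r$ in which each $Z_i$ is either nilpotent, or diagonalizable with integer eigenvalues of absolute value at most $D=2^{\sigma^{O(1)}}$. The map $p$ of Lemma \ref{lem:res} preserves both properties, so for the claim we may assume $F=F_0$.

Compute $\Lie(T)\subset E=F[S]$ for a maximal torus $T$ of $H^\circ$, by Theorem \ref{thm:main} and Lemma \ref{lem:max}. The nonzero weight spaces of $T$ in $\Lie(H)\otimes\Fb$ consist of nilpotent matrices. The zero weight space is spanned by $\Lie(T)$ and nilpotent matrices. Let $Y$ be a basis of $\Lie(T)$. Then $\Lie(T)\otimes\Fb\subset\Fb^\Omega$ is the common kernel of a basis of $I(Y)$. By Proposition \ref{prop:rel} these matrices can be taken with rational entries of polynomial size. By Cramer's rule the kernel is spanned by integer vectors of polynomial size. This proves the claim.

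Each $Z_i$ is tangent to a one-parameter subgroup $\psi_i$ of $H^\circ$, namely $a\mapsto\exp(aZ_i)$ or $a\mapsto a^{Z_i}$. Take $D\geq n$. The map
$$(a_1,\ldots,a_r)\mapsto\psi_1(a_1)\cdots\psi_r(a_r)\in H^\circ$$
has bijective differential at the point where all factors are $1$. So it is dominant and generically finite. Its $n^2+1$ coordinates are Laurent polynomials with all exponents in $[-nD,nD]$. A generic affine subspace of codimension $r$ pulls back to $r$ polynomial equations of degree at most $2rnD$. By B\'ezout's inequality, $\deg H^\circ\leq(2rnD)^r$. The components of $H$ are linear translates of $H^\circ$, so
$$\deg H\leq c\,(2rnD)^r=2^{\sigma^{O(1)}}.$$
Since $H$ is smooth and equidimensional, its ideal is generated up to this degree.

To find the generators we use linear algebra, as in \cite{NPSSW}. The polynomials up to this degree form a space $P$ of dimension $2^{\sigma^{O(1)}}$, on which $\GL(n)$ acts by left translation. In $P^*$ spin the functional ``evaluation at $1$'' under the $g_i$ and the $X_j$. The stabilizer of the resulting subspace is an algebraic group that contains $H$. So this subspace is the span of the evaluations at the points of $H$. Its annihilator is the intersection of $P$ with the ideal of $H$.
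\end{proof}

\section{Examples}\label{sec:exa}

The first example illustrates Lemma \ref{lem:torus}, and the second shows that part 3 of Theorem \ref{thm:closure} cannot hold with polynomial bounds.

\begin{exa}
Let
$$g_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad g_2=\begin{pmatrix}0&2\\1/2&0\end{pmatrix}.$$
Both have order $2$. Here $\mf s=0$, and $C=E$ is the algebra of diagonal matrices. We have $d(g_1)=(1,1)$ and $d(g_2)=(2,1/2)$ in $E^*$. With $B=\{1,g_1\}$ and $\mu=\frac12(1+g_1)$ we get $y_0=0$. So $\Lambda(Y)$ is spanned by $(1,1)$, and $\Lie(\Gb)$ by $\diag(1,-1)$.
\end{exa}

\begin{exa}
For $1\leq i<n$ let $g_i$ be diagonal, with entries $4$ and $1/2$ in positions $i$ and $i+1$, and $1$ elsewhere. The closure is the torus
$$x_1x_2^2x_3^4\cdots x_n^{2^{n-1}}=1$$
inside the diagonal group. Consider a polynomial of degree $D$ that vanishes on this torus but not on the whole diagonal group. On the diagonal group it is a combination of characters with exponents in $[-D,D]$. Two of these characters must agree on the torus, so their exponents differ by a nonzero multiple of $(1,2,\ldots,2^{n-1})$. Hence $D\geq2^{n-2}$, although the input has size $O(n^3)$.
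\end{exa}

The number $c$ can be as large as $n!$, as permutation matrices show. In that range our results fall short in one respect: we do not know whether $c$ can be computed, or membership in $H$ itself decided, in time polynomial in $\sigma$ alone. Theorem \ref{thm:closure} solves both problems in time polynomial in $\sigma$ and $c$.

\end{document}
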